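\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\dhyp}{d_{\mathbb{H}}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\lvl}{lvl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Far}{Far}
\DeclareMathOperator{\Hub}{Hub}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\title{Navigable Graphs for Hyperbolic Spaces from Pairs of Euclidean Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed graph on a point set is navigable if every vertex has, for every other point, an out-neighbor closer to that point. Deng, Gao, Liu, Lu, Luo, Weng and Xin recently proved that any $n$ points in a hyperbolic space $\HH^k$ of constant dimension have a navigable graph with $O_k(n)$ edges. Closeness in their theorem is hyperbolic distance near the destination and a discrete tiling distance far from it.

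We give a short, self-contained proof. We view the half-space model as part of $\mathbb R^k$ and group the pairs of input points into $O_k(n)$ pairs of dyadic cubes. A greedy route is then the sequence of minima of an increasing chain of sets. The same cubes give their graph with Steiner points and constant out-degree. They also replace their expected $O(\log^2 n)$ hops, on $O_k(n\log n)$ edges, by worst-case bounds: seven hops without Steiner points, and $O_k(\log n)$ hops with Steiner points and out-degree $O_k(\log n)$.

Finally, the tiling distance cannot be dropped from the theorem. In $\HH^5$, a graph on the input points that is navigable for the hyperbolic distance alone may need $\Omega(n^{4/3})$ edges.
\end{abstract}

\section{Introduction}

Let $X$ be a set of $n$ points with a distance function $d$. A directed graph on $X$ is \emph{navigable} if for all distinct $s,t\in X$ some edge $s\to v$ has $d(v,t)<d(s,t)$. In such a graph a message finds its destination by moving to a closer neighbor again and again. This property underlies models of small-world networks~\cite{Kleinberg} and graph-based nearest neighbor search~\cite{AM,HNSW}. One wants few edges and routes with few hops.

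In Euclidean space of constant dimension, $O(n)$ edges suffice: join each point to its nearest neighbor in each of a constant number of cones~\cite{Yao,AM}. In hyperbolic space the cones must shrink exponentially with the distance to the destination, so this handles only nearby pairs. Deng et al.~\cite{Deng} nevertheless obtained a graph of linear size in $\HH^k$. It is greedy for the hyperbolic distance $\dhyp$ within a constant distance $D$ of the destination. Farther away it is greedy for a distance $d_H$ defined by the binary tiling, with ties broken by point IDs.

Their proof starts from the compressed tile graph of Park and Vigneron~\cite{PV}, whose linear size it takes from that paper. It removes the empty tiles of this graph by means of five kinds of edges and a case analysis of the bridges between tiles. Their hop bound needs a separate randomized graph and a series of lemmas comparing Euclidean and hyperbolic angles. We ask:
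\begin{quote}
Is there one elementary structure behind these graphs?
\end{quote}
There is, and it is Euclidean: the well-separated pair decomposition of the input, regarded as a subset of $\mathbb R^k$.

\paragraph{Our Results.}
We reprove the main theorem of~\cite{Deng}, with the same $d_H$, the same tie-breaking and any threshold $D$ (Theorem~\ref{thm:main}). The whole proof consists of Sections~\ref{sec:pairs}, \ref{sec:local} and~\ref{sec:global}, and it uses no result of~\cite{Deng} or~\cite{PV}.

We then derive the companion results from the same structure. With $O_k(n)$ Steiner points we get constant out-degree and routes that are greedy for $\dhyp$ throughout (Theorem~\ref{thm:steiner}). With $O_k(n\log n)$ edges we get $O_k(\log n)$ hops with Steiner points and seven hops without them (Theorems~\ref{thm:steinerhops} and~\ref{thm:hops}). All constructions are deterministic. We do not revisit the lower bounds of~\cite{Deng} or their extension to approximate nearest neighbor queries.

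One might hope to state the main theorem with $\dhyp$ alone. Theorem~\ref{thm:lower} shows that this statement is false for every $k\ge5$.

\paragraph{Overview of Main Techniques.}
Every tile of the binary tiling is a dyadic cube of $\mathbb R^k$, and so is the region beneath a tile. As a result, each dyadic cube has a \emph{gate}, a tile through which all tile paths from the cube to distant points pass. Thus all distant destinations agree on the best point inside the cube, and all destinations inside the cube agree on the best distant point.

Given $s$ and $t$, take the pair of cubes $A\ni s$ and $B\ni t$ that separates them. Grow a cube from $s$ to $A$, keeping the best point inside it. Then shrink a cube from $B$ to $t$, keeping the best point distant from it. The set of candidates only grows, so the chosen point only improves. Apart from $t$ itself, each chosen point depends on a cube and not on $t$, so $O_k(n)$ edges serve all routes.

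For the companion results we sort the pairs of cubes by the integer vector from one cube to the other. The pairs around $s$ with a given vector lie along a ray from $s$. Hyperbolic balls are convex in the model, and this is what makes a walk along the ray greedy.

\section{Related Work}

\paragraph{Navigable Graphs.}
The closest work is that of Deng et al.~\cite{Deng}. We keep their division into local and global routing and their use of the Yao graph for the local part. Our points $\inn(Q)$ and $\out(Q)$ are versions of their exit and entrance vertices. What changes is that we attach these points to Euclidean cubes, where one chain of sets replaces the tile graph and the case analysis. In general metrics, $\tilde O(n^{3/2})$ edges suffice, and this is nearly tight in Euclidean space of logarithmic dimension~\cite{Diwan}. Our lower bound follows the scheme of Diwan et al.~\cite{Diwan}, who count near-neighborhoods with small overlaps. Waizer and Danieli~\cite{WD} realize extremal set systems for this purpose in high dimension.

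\paragraph{Pair Decompositions and Spanners.}
Well-separated pair decompositions are due to Callahan and Kosaraju~\cite{CK}. We use the quadtree version (see~\cite{HP}) and include a proof of its size. Arya et al.~\cite{ADMSS} group the pairs into a constant number of trees and shortcut those trees. Bose and Tuttle~\cite{BT} route locally on a spanner built from the pairs. Shortcutting a tree through centroids is classical~\cite{AS,Chazelle}. Steiner points placed on the binary tiling give sparse hyperbolic spanners~\cite{KW,PV}. These works control the length of a path, whereas we need every hop to approach the destination.

\section{Preliminaries}

\subsection{Hyperbolic Spaces}

Fix $k\ge2$. We identify $\HH^k$ with the set of points $p=(z(p),x(p))\in\mathbb R^k$ of height $z(p)>0$, where
\[
\cosh \dhyp(p,q)=1+\frac{\|p-q\|^2}{2z(p)z(q)}.
\]
The \emph{cube} of \emph{level} $\ell\in\mathbb Z$ and \emph{index} $a\in\mathbb Z^k$ is $2^\ell(a+[0,1)^k)$. Any two cubes are nested or disjoint. A cube is a \emph{ground cube} if the height coordinate of its index is $0$, and a \emph{tile} if it is $1$. If that coordinate is larger, the cube lies inside a tile.

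\paragraph{Binary Tiling.}
The tiles partition $\HH^k$. The parent of a tile is the tile one level higher that sits on top of it, and each tile counts as its own ancestor. Two distinct tiles of one level are \emph{neighbors} if their indices differ by at most $1$ in every coordinate.

For tiles $C,C'$, let $J(C,C')$ be the lowest level $J\ge\max(\lvl C,\lvl C')$ at which their ancestors are equal or are neighbors. The tile path of~\cite{PV,Deng} climbs from $C$ to this level, crosses to the neighbor if necessary, and descends to $C'$. Its length is
\[
d_H(C,C')=(J-\lvl C)+(J-\lvl C')+
\begin{cases}0&\text{if the ancestors at level $J$ are equal,}\\ 1&\text{otherwise.}\end{cases}
\]
In $d_H$ and $J$, a point stands for the tile that contains it.

\subsection{Navigable Graphs}

The input is a set $X\subset\HH^k$ of $n\ge2$ points with distinct IDs. For $t\in X$, let $\prec_t$ be the total order on $X$ that puts $t$ first and sorts the other points by $d_H(\cdot,t)$, breaking ties by ID. For $s$ outside the tile of $t$, a hop $s\to v$ with $v\prec_t s$ is exactly a greedy hop in the global routing of~\cite{Deng}.

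A \emph{Steiner navigable graph} has additional vertices in $\HH^k$. It comes with a rule that chooses the next hop from the current vertex and the destination alone. For all $s,t\in X$, the rule must lead from $s$ to $t$ and decrease $\dhyp(\cdot,t)$ at every hop.

\subsection{Pairs of Cubes}\label{sec:pairs}

Fix an integer $K\ge1$. For the main theorem $K=1$ will do. Two cubes of one level are \emph{far} if their indices differ by more than $K$ in some coordinate. A point is far from a cube $Q$ if the cube of the same level that contains it is far from $Q$. Going up a level halves indices and rounds them down, so cubes that are not far stay that way. Hence
\begin{equation}\label{eq:far}
\text{a point that is far from $Q$ is far from every cube inside $Q$.}
\end{equation}

The cubes containing two distinct points $s,t\in X$ are far at all low levels and not far at all high levels. The \emph{pair of $(s,t)$} consists of the cubes $A\ni s$ and $B\ni t$ at the highest level at which they are far. It is also the pair of every $(s',t')\in(X\cap A)\times(X\cap B)$. Its \emph{offset} $\delta$ is the index of $B$ minus the index of $A$, and we write $B=A+\delta$. Since the cubes one level up are not far, $K<\|\delta\|_\infty\le2K+1$. Let $\PP$ be the set of all pairs $(A,B)$ that arise. It is closed under swapping $A$ and $B$.

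\begin{lemma}\label{lem:pairs}
$|\PP|\le4(4K+3)^k\,n$.
\end{lemma}

\begin{proof}
Fix a level $L$ above all pairs. For a cube $Q$ in a pair, let $Q^*$ be the largest cube of level at most $L$ with $X\cap Q^*=X\cap Q$. The nonempty sets $X\cap Q$ form a laminar family, so there are fewer than $2n$ cubes $Q^*$.

By symmetry, at least half of the pairs $(A,B)$ have $\lvl A^*\le\lvl B^*$. For such a pair, let $B'\supseteq B$ be the cube at the level of $A^*$. Then $B'\subseteq B^*$, so $X\cap B'=X\cap B$. Thus $A^*$ and $B'$ determine $X\cap A$ and $X\cap B$, and with them the pair. The indices of $A^*$ and $B'$ differ by at most $2K+1$ in each coordinate, which leaves $(4K+3)^k$ choices of $B'$ for each $A^*$.
\end{proof}

Let $T$ be the forest whose leaves are the points of $X$ and whose other nodes are the cubes that occur in pairs. The parent of a node is the smallest other node containing it, if there is one. By Lemma~\ref{lem:pairs}, $T$ has $O_{k,K}(n)$ nodes.

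\section{Navigable Graphs in \texorpdfstring{$\HH^k$}{Hk}}

We first treat local and global routing on the input points, which together give the main theorem. Section~\ref{sec:steiner} adds Steiner points, and Section~\ref{sec:hops} shortens the routes.

\subsection{Local Routing}\label{sec:local}

Fix $D>0$ and let $\theta=D/(2\sinh D)$. At each $s\in X$, partition the tangent directions into $O_{k,D}(1)$ sets of angular diameter at most $\theta$. The geodesic rays with directions in one set form a cone. Add an edge from $s$ to a nearest other input point in each cone that has one. This is the Yao graph~\cite{Yao}, and it has $O_{k,D}(n)$ edges.

\begin{lemma}\label{lem:yao}
If $s,t\in X$ and $0<\dhyp(s,t)\le D$, then $s$ has an out-neighbor $v$ with $\dhyp(v,t)<\dhyp(s,t)$.
\end{lemma}

\begin{proof}
Let $v$ be the out-neighbor in the cone containing $t$, and let $r=\dhyp(s,v)\le\dhyp(s,t)$. Let $v'$ be the point of the geodesic $st$ at distance $r$ from $s$. A circular arc about $s$ joins $v$ to $v'$. Its length is at most $\theta\sinh r\le r/2$, because $(\sinh r)/r$ is increasing. So $\dhyp(v,t)\le r/2+\dhyp(s,t)-r$.
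\end{proof}

\subsection{Global Routing Without Steiner Points}\label{sec:global}

Let $Q$ be a cube of $T$. If $Q$ is a ground cube, its \emph{gate} $g(Q)$ is the tile of the same level on top of $Q$. Otherwise $g(Q)$ is the tile containing $Q$. Let $\Far(Q)$ be the set of input points far from $Q$. Since $Q$ occurs in a pair, both $X\cap Q$ and $\Far(Q)$ are nonempty.

\begin{lemma}\label{lem:gate}
If $p\in X\cap Q$ and $y\in\Far(Q)$, then $d_H(p,y)=d_H(p,g(Q))+d_H(g(Q),y)$.
\end{lemma}

\begin{proof}
If $Q$ is not a ground cube, then $g(Q)$ is the tile of $p$ and there is nothing to prove. So let $Q$ be a ground cube of level $\ell$. Then $g(Q)$ is the ancestor at level $\ell$ of the tile of $p$.

Suppose $J(p,y)<\ell$. Then $z(y)<2^\ell$, so the cube of level $\ell$ containing $y$ is also a ground cube. The horizontal indices of $p$ and $y$ differ by at most $1$ at level $J(p,y)$, and hence at level $\ell$. This contradicts $y\in\Far(Q)$. Therefore $J(p,y)\ge\ell$, which gives $J(g(Q),y)=J(p,y)$. The claim now follows from the formula for $d_H$.
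\end{proof}

Let $\inn(Q)$ be the point of $X\cap Q$, and $\out(Q)$ the point of $\Far(Q)$, that minimizes $d_H(\cdot,g(Q))$, with ties broken by ID. For a leaf $p$, put $\inn(p)=\out(p)=p$. Since $d_H$ is symmetric, Lemma~\ref{lem:gate} gives, for every $t\in X$:
\begin{itemize}
\item[(I)] if $t\in\Far(Q)$, then $\inn(Q)$ is the $\prec_t$-minimum of $X\cap Q$;
\item[(O)] if $t\in Q$, then $\out(Q)$ is the $\prec_t$-minimum of $\Far(Q)$.
\end{itemize}

\paragraph{The graph.}
For every node $Q$ of $T$ with parent $Q^+$, and every $(A,B)\in\PP$, add the edges
\[
\inn(Q)\to\inn(Q^+),\qquad \inn(A)\to\out(B),\qquad \out(Q^+)\to\out(Q),
\]
omitting loops. With $K=1$ these are $O_k(n)$ edges.

\paragraph{Navigation.}
Let $s\ne t$ have the pair $(A,B)$. Let $s,Q_1,\dots,Q_i=A$ and $B=B_0,\dots,B_m,t$ be the paths in $T$ from $s$ up to $A$ and from $B$ down to $t$. Since $A$ and $B$ are far, \eqref{eq:far} shows that $t$ is far from each of $Q_1,\dots,Q_i$ and that
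\[
\{s\}\subseteq X\cap Q_1\subseteq\dots\subseteq X\cap Q_i\subseteq\Far(B_0)\subseteq\dots\subseteq\Far(B_m)\subseteq X.
\]
By (I) and (O), the $\prec_t$-minima of these sets are
\begin{equation}\label{eq:walk}
s,\ \inn(Q_1),\ \dots,\ \inn(Q_i),\ \out(B_0),\ \dots,\ \out(B_m),\ t.
\end{equation}
The sets increase, so this sequence never increases in $\prec_t$. Consecutive terms are equal or joined by an edge. The first term other than $s$ is therefore an out-neighbor $v$ of $s$ with $v\prec_t s$. Adding the Yao graph, we obtain the main theorem.

\begin{theorem}[Deng et al.~{\cite[Section 4.3]{Deng}}]\label{thm:main}
For every $D>0$ and every set $X$ of $n$ points in $\HH^k$, there is a directed graph on $X$ with $O_{k,D}(n)$ edges such that, for all distinct $s,t\in X$:
\begin{enumerate}
\item $s$ has an out-neighbor $v$ with $v\prec_t s$;
\item if $\dhyp(s,t)\le D$, then $s$ has an out-neighbor $v$ with $\dhyp(v,t)<\dhyp(s,t)$.
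\end{enumerate}
\end{theorem}

A message uses the first property until it is within distance $D$ of $t$, and the second from then on. In~\cite{Deng}, $D$ is a function of $k$ that exceeds the diameter of a tile. The size is then $O_k(n)$, and the first property is only used outside the tile of $t$.

\subsection{Navigation With Steiner Points}\label{sec:steiner}

With Steiner points, one construction handles near and distant destinations together. It rests on two short computations, which appear in Appendix~\ref{app}. Write $\Cl(p,t)=\{y\in\HH^k:\dhyp(y,t)<\dhyp(p,t)\}$.

\begin{lemma}\label{lem:ball}
Let $p\ne t$ and $R=\|p-t\|$. Then $\Cl(p,t)$ is an open Euclidean ball with $p$ on its boundary. It contains every $y\in\mathbb R^k$ for which
\[
\text{\rm(a)}\quad\|y-t\|<e^{-\dhyp(p,t)}R\qquad\text{or}\qquad\text{\rm(b)}\quad\|y-t\|^2<R\,(z(y)-z(t)).
\]
\end{lemma}

For an offset $\delta$, define a forest $T_\delta$ in the same way as $T$, using the points of $X$ and only those cubes $A$ with $(A,A+\delta)\in\PP$. There are $O_{k,K}(1)$ such forests. If $(s,t)$ has the pair $(A,B)$ with offset $\delta$, its \emph{ascent} is the path $s=A_0,A_1,\dots,A_j=A$ in $T_\delta$. Its \emph{descent} is the path from $B$ to $t$ in $T$. The cubes $A_i+\delta$ line up between $s$ and $t$ in the following sense.

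\begin{lemma}\label{lem:ascent}
Take the side of $A$ as the unit of length, and let $h_i$ be the side of $A_i$. Let $u\in\mathbb R^k$ and $p_0=s$. For $1\le i\le j$, let $p_i$ be any point of the cube $A_i+\delta$, translated by $h_iu$. Then for $0\le i<i'\le j$,
\[
\|p_i-t\|\ge\tfrac12(K-\|u\|)-2\sqrt k
\qquad\text{and}\qquad
p_{i'}=(1-\nu)p_i+\nu b
\]
for some $\nu\in(0,1]$ and some $b$ with $\|b-t-u\|\le4\sqrt k$.
\end{lemma}

If $b\in\Cl(p_i,t)$, then convexity gives $p_{i'}\in\Cl(p_i,t)$. So it is enough to test $b$ against Lemma~\ref{lem:ball}.

\paragraph{The graph.}
Take an integer $K>110\sqrt k$, and let $w$ be the upward vector of length $6\sqrt k$. For each pair $(A,B)$ of side $h$, choose a point of $B$ and translate it by $hw$ to get a Steiner point $q(A,B)$. Choose these points distinct from each other and from $X$. For a cube $Q$ of $T$, let $q(Q)$ be one of the points $q(\cdot,Q)$. For a leaf $t$, let $q(t)=t$. There are two kinds of edges.
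\begin{itemize}
\item In $T_\delta$, let a leaf stand for itself and a cube $A$ for $q(A,A+\delta)$. Add an edge from each node to its parent.
\item Add $q(A,B)\to q(Q)$ for each child $Q$ of $B$ in $T$.
\end{itemize}

\paragraph{Out-degree.}
It suffices to bound the number of children of a cube $Q$ of $T$. If $Q$ has one input point, it has one child. Otherwise let $\Delta>0$ be the $\ell_\infty$-diameter of $X\cap Q$. Every $p\in X\cap Q$ has some $p'\in X\cap Q$ with $\|p-p'\|_\infty\ge\Delta/2$. The first cube of the pair of $(p,p')$ contains $p$ and misses $p'$, so it lies strictly inside $Q$. Its side is at least $\Delta/(4K+4)$. The children of $Q$ are thus disjoint cubes of at least this side that meet a set of diameter $\Delta$. There are at most $(4K+6)^k$ of them.

\paragraph{Navigation.}
At $s$, compute the offset $\delta$ of $(s,t)$ and move to the parent in $T_\delta$. At a Steiner point $q(A',B')$ with $t\notin B'$, move to the parent of $A'$ in the forest of the offset of $(A',B')$. If $t\in B'$, move to $q(Q)$ for the child $Q$ of $B'$ containing $t$. We have $t\notin A_i+\delta$ for $1\le i<j$, since $(s,t)$ has only one pair. So this rule follows the ascent and then the descent.

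For a hop of the ascent, apply Lemma~\ref{lem:ascent} with $u=w$. It gives $R=\|p_i-t\|>50\sqrt k$, $\|b-t\|\le10\sqrt k$ and $z(b)-z(t)\ge2\sqrt k$. So $b$ satisfies Lemma~\ref{lem:ball}(b), and the hop is greedy.

For a hop $p\to y$ of the descent with $y\ne t$, scale the two cubes to have sides $1$ and $h\le1/2$. Both contain $t$, so $p=t+w+\xi$ and $y=t+h(w+\xi')$ with $\|\xi\|,\|\xi'\|\le\sqrt k$. Then $R=\|p-t\|\ge5\sqrt k$ and
\[
\|y-t\|^2\le49kh^2<25kh\le R\,(z(y)-z(t)),
\]
so this hop is greedy too. We have proved the following.

\begin{theorem}[Deng et al.~\cite{Deng}]\label{thm:steiner}
Every set of $n$ points in $\HH^k$ has a Steiner navigable graph with $O_k(n)$ vertices and maximum out-degree $O_k(1)$.
\end{theorem}

\subsection{Reducing the Hop Count}\label{sec:hops}

Given a forest with $N$ nodes, delete from each tree a centroid, that is, a node whose removal leaves components of at most half the size. Recurse on the components. The \emph{hubs} of a node $x$ are the centroids of the components that contain $x$ during this process, so $x$ has at most $\log_2N+1$ hubs. The first node deleted from a path is a hub of both of its ends. We write $\Hub(x)$ for the hubs in $T$ and $\Hub_\delta(x)$ for those in $T_\delta$.

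\paragraph{With Steiner points.}
For each pair $(A',B')$ with offset $\delta$, add edges from $q(A',B')$ to $q(H,H+\delta)$ for all cubes $H\in\Hub_\delta(A')$, and to $q(Q)$ for all $Q\in\Hub(B')$. At a Steiner point of the ascent or descent, now move to the next node or to a hub, whichever is farthest along that path. The choice depends only on the current vertex and $t$, because $A'$ and $t$ determine the top $A$ of the ascent.

The new route is a subsequence of the old one, so it is greedy. Within two hops it finishes the current path or passes the first node deleted from what remains of it. The remainder then lies in a component of at most half the size. This gives the following bound.

\begin{theorem}\label{thm:steinerhops}
Every set of $n$ points in $\HH^k$ has a Steiner navigable graph with $O_k(n)$ vertices and maximum out-degree $O_k(\log n)$, in which every route has $O_k(\log n)$ hops.
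\end{theorem}

\paragraph{Without Steiner points.}
Take an integer $K\ge12\sqrt k\,e^D$. We map the nodes of $T_\delta$ to $X$ by $\alpha_\delta$, and the nodes of $T$ to $X$ by $\beta$, in two ways. Leaves are mapped to themselves, and cubes as follows:
\[
\begin{array}{lll}
\text{global:}&\alpha_\delta(A)=\inn(A),&\beta(Q)=\out(Q);\\[2pt]
\text{local:}&\alpha_\delta(A)=\inn(A+\delta),&\beta(Q)=\inn(Q).
\end{array}
\]
Let $A_0,\dots,A_j$ be the ascent of $(s,t)$, and let $Q$ be any node of the descent. We claim that, after repetitions are dropped, the sequence
\begin{equation}\label{eq:seq}
s=\alpha_\delta(A_0),\ \alpha_\delta(A_1),\ \dots,\ \alpha_\delta(A_{j-1}),\ \beta(Q),\ t
\end{equation}
decreases in $\prec_t$ for the global maps, and in $\dhyp(\cdot,t)$ for the local maps when $\dhyp(s,t)\le D$.

In the global case, \eqref{eq:seq} is a subsequence of~\eqref{eq:walk}. In the local case, apply Lemma~\ref{lem:ascent} with $u=0$, $p_i=\alpha_\delta(A_i)$ for $i<j$, and $p_j=\beta(Q)\in B$. For $i<j$ and $i'=i+1$ it gives
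\[
\|b-t\|\le4\sqrt k<e^{-D}\|p_i-t\|.
\]
By induction $\dhyp(p_i,t)\le D$, so Lemma~\ref{lem:ball}(a) shows that $p_{i+1}\in\Cl(p_i,t)$. This proves the claim.

For both choices of maps and every offset $\delta$, add the following $O_{k,D}(n\log n)$ edges:
\begin{itemize}
\item $\alpha_\delta(x)\to\alpha_\delta(H)$ and $\alpha_\delta(H)\to\alpha_\delta(x)$, for each node $x$ of $T_\delta$ and each $H\in\Hub_\delta(x)$;
\item $\alpha_\delta(x)\to\beta(Q)$, for each node $x$ with parent $A$ in $T_\delta$ and each $Q\in\Hub(A+\delta)$;
\item $\beta(Q)\to t$, for each $t\in X$ and each $Q\in\Hub(t)$.
\end{itemize}
Let $H$ be the first node deleted from the path $A_0,\dots,A_{j-1}$, and $Q$ the first node deleted from the descent. Then
\[
s,\ \alpha_\delta(H),\ \alpha_\delta(A_{j-1}),\ \beta(Q),\ t
\]
is a walk in the graph, up to repetitions, and its terms occur in this order in~\eqref{eq:seq}.

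This walk can be found locally. The message carries $s$, $t$ and the current node. Each edge is labeled with the nodes that created it and their deletion times, and whether a node lies on the ascent or descent is a containment test between cubes.

\begin{theorem}\label{thm:hops}
For every $D>0$ and every set $X$ of $n$ points in $\HH^k$, there is a directed graph on $X$ with $O_{k,D}(n\log n)$ edges in which all distinct $s,t$ are joined by a $\prec_t$-decreasing path of at most four hops. If $\dhyp(s,t)\le D$, they are also joined by a $\dhyp(\cdot,t)$-decreasing path of at most four hops.
\end{theorem}

Following the global path until it first comes within distance $D$ of $t$, and the local path from there, takes at most seven hops.

\section{A Lower Bound}

Theorem~\ref{thm:main} uses $d_H$, and Theorem~\ref{thm:steiner} uses Steiner points. We show that linear size is impossible with neither.

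\begin{theorem}\label{thm:lower}
For every $m\ge1$ there is a set of $n=3m^3$ points in $\HH^5$, with distinct pairwise distances, on which every graph navigable for $\dhyp$ has at least $(n/3)^{4/3}$ edges.
\end{theorem}

\begin{proof}
We start from a standard grid example~\cite{Elekes}. Take the $2m^3$ points of $\{1,\dots,m\}\times\{1,\dots,2m^2\}$, and the $m^3$ lines with slope in $\{1,\dots,m\}$ and intercept in $\{1,\dots,m^2\}$. They have $m^4$ incidences. In homogeneous coordinates, points and lines become unit vectors $x,y\in\mathbb R^3$, and $x$ lies on $y$ exactly when $\langle x,y\rangle=0$.

Identify the tangent space at a point $o\in\HH^5$ with the symmetric $3\times3$ matrices of trace zero, under the Frobenius inner product. The vectors $\varphi(x)=\sqrt{3/2}\,(xx^{\top}-I/3)$ have unit length and satisfy $\langle\varphi(x),\varphi(y)\rangle=\frac32\langle x,y\rangle^2-\frac12$. For each point $x$, place $s_x$ at distance $1$ from $o$ in direction $\varphi(x)$. For each line $y$, place $t_y$ at distance $\rho$ from $o$ in direction $-\varphi(y)$. By the law of cosines,
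\[
\cosh\dhyp(s_x,t_y)=\cosh1\cosh\rho+\sinh1\sinh\rho\,\bigl(\tfrac32\langle x,y\rangle^2-\tfrac12\bigr),
\]
which is smallest exactly when $x$ lies on $y$. Also $\dhyp(s_x,t_y)\le\rho+1$, while $\dhyp(t_y,t_{y'})=2\rho-O(1)$ for $y\ne y'$ as $\rho\to\infty$. So for large $\rho$, the points $s_x$ with $x$ on $y$ are strictly closer to $t_y$ than all the remaining points. A small perturbation preserves this and makes all distances distinct.

For each incidence $(x,y)$, navigability now forces an edge from $s_x$ to $t_y$, or to some $s_{x'}$ with $x'\ne x$ on $y$. Two points determine a line, so different incidences force different edges.
\end{proof}

Since $\HH^5$ embeds isometrically in $\HH^k$, the same bound holds for all $k\ge5$.

\section{Conclusion and Future Work}

One Euclidean pair decomposition yields the global routing graph, the Steiner graph and the hop bounds. For navigation by $\dhyp$ alone on the input points, two questions remain. The Delaunay graph gives linear size in $\HH^2$ (see~\cite{Deng}), and Theorem~\ref{thm:lower} rules out linear size from $\HH^5$ on. We do not know what happens in $\HH^3$ and $\HH^4$. For fixed $k\ge5$, we do not know the right exponent between $4/3$ and $3/2$.

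\appendix
\section{Missing Proofs in Section~\ref{sec:steiner}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Let $\rho=\dhyp(p,t)$ and $z=z(t)$. By the distance formula, $y\in\Cl(p,t)$ exactly when
\[
\|x(y)-x(t)\|^2+(z(y)-z\cosh\rho)^2<z^2\sinh^2\rho.
\]
This is a Euclidean ball centered directly above $t$, with $p$ on its boundary. Its vertical diameter runs from height $ze^{-\rho}$ to height $ze^\rho$.

The top is the boundary point farthest from $t$, so $R\le z(e^\rho-1)$. The bottom is the nearest one, at distance $z(1-e^{-\rho})\ge e^{-\rho}R$. This proves (a). Condition (b) describes the open ball whose diameter is the segment of length $R$ going straight up from $t$. That segment is part of the vertical diameter of $\Cl(p,t)$, so this ball lies in $\Cl(p,t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ascent}]
Put $h_0=0$. Since $s\in A_i$ for every $i\ge1$ and $t\in A+\delta$, we can write
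\[
p_i=s+h_i(\delta+u+\xi_i),\qquad t=s+\delta+\xi,\qquad\|\xi_i\|,\|\xi\|\le\sqrt k,
\]
with $\xi_0=0$. Let $\lambda=h_i$ and $\mu=h_{i'}$, so that $0<\mu\le1$ and $0\le\lambda\le\mu/2$. The first claim follows from $\|\delta\|>K$ and
\[
p_i-t=-(1-\lambda)\delta+\lambda(u+\xi_i)-\xi.
\]

For the second, let $\nu=(\mu-\lambda)/(1-\lambda)\in(0,1]$, and define $b$ by $p_{i'}=(1-\nu)p_i+\nu b$. Let $a=s+\delta+u$. Then
\[
p_i-a=-(1-\lambda)(\delta+u)+\lambda\xi_i,\qquad p_{i'}-a=-(1-\mu)(\delta+u)+\mu\xi_{i'}.
\]
Because $(1-\nu)(1-\lambda)=1-\mu$, we get $\nu(b-a)=\mu\xi_{i'}-(1-\nu)\lambda\xi_i$. As $\nu\ge\mu-\lambda$,
\[
\|b-a\|\le\frac{\mu+\lambda}{\mu-\lambda}\sqrt k\le3\sqrt k.
\]
Finally $a=t+u-\xi$, so $\|b-t-u\|\le4\sqrt k$.
\end{proof}

\end{document}
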